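\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,textwidth=6.25in,textheight=8.7in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title[Bennett's constants by truncation]{A short proof of the five-matrix formula for Bennett's constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a shorter proof of the theorem of N\'u\~nez-Alarc\'on, Pellegrino, Raposo and Serrano-Rodr\'iguez that five fixed sign matrices determine the best constants in Bennett's real bilinear inequality for all $p,q\in[2,\infty]$. The main tool is an interpolation inequality for real bilinear forms, proved by truncation. It allows a size to be excluded, for all exponents at once, from only two numbers: a spectral norm and an $\ell_\infty\to\ell_1$ norm.
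\end{abstract}
\maketitle

\section{Introduction}
We give a short, self-contained proof of the principal result of N\'u\~nez-Alarc\'on, Pellegrino, Raposo and Serrano-Rodr\'iguez \cite[Theorem 2.1]{NPRS}, which expresses the best constants in Bennett's real bilinear inequality through five sign matrices. The inequality belongs to the line of work on random signs begun by Salem and Zygmund \cite{SZ}. For $p,q\in[2,\infty]$, Bennett \cite[Proposition 3.2]{Bennett} showed that every size $m\times n$ contains a sign matrix $A$ with
\begin{equation}\label{eq:bennett}
 \norm{A}_{p\to q'}\le C\,n^{1/2-1/p}m^{1/2-1/q}\sqrt{\max(m,n)},
\end{equation}
where $C$ depends only on $p,q$. Let $C(p,q)$ be the least such constant.

Using Hadamard matrices, Pellegrino and Raposo proved that the constant can be taken arbitrarily close to one in large dimensions \cite{PR} and that $C(p,q)\le\sqrt{8/5}$ \cite{PR2}. The exact value was found in \cite{NPRS}. For $p=q=\infty$ and a fixed size, the problem is the Gale--Berlekamp switching game \cite{BS}.

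\subsection*{Interpolation along the diagonal}
Most of \cite{NPRS} is devoted to showing that no size with $\max(m,n)\ne5$ is extremal. The method there is convexity in each exponent separately, which starts from four norms of each candidate matrix. These are not enough in the hardest sizes. Order nine requires a classification of images of sign vectors, nonlinear estimates at interior exponents, and further lower bounds from order five.

We instead interpolate directly between $(2,2)$ and $(\infty,\infty)$. The Riesz--Thorin theorem does this for complex norms. However, real and complex $\ell_a\to\ell_b$ norms are guaranteed to agree only for $a\le b$ (see \cite{HK}), and arguments with sign vectors control only the real ones. Theorem~\ref{thm:interp} is a real substitute whose loss is small enough even for order nine. The idea of truncating is borrowed from the classical proofs of the Marcinkiewicz theorem and of Grothendieck's inequality.

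\subsection*{Plan of the reduction}
Stacking matrices restricts the problem to $n\le m\le2n$, and interpolation removes the exponents:
\[
\begin{gathered}
 \text{all sizes and exponents}\ \longrightarrow\ n\le m\le2n\ \longrightarrow\ \text{seventeen values of }m\\[3pt]
 \longrightarrow\ \boxed{\text{one integer bound for }\norm{A}_{\infty\to1}\text{ in each size.}}
\end{gathered}
\]
A finite verification remains. It consists of four general estimates and seven individual sizes, and uses no explicit Paley matrices and no computer search.

The five matrices, the lower bound from size $5\times3$ and the threshold $27/25$ come from \cite{NPRS}. So do the balancing of rows, the encoding of rows by subsets, the use of congruences modulo four and of column deletion, and the choice of matrices in sizes $6\times5$, $9\times8$ and $9\times9$. Everything needed from that paper is proved below. The only result we quote is that Hadamard matrices exist in every order $4k\le104$ \cite{Paley,BGH}.

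All matrices are real, $q'$ is the exponent conjugate to $q$, and $\norm{A}_{a\to b}$ is the operator norm from $\ell_a^n$ to $\ell_b^m$. Matrices that differ by permutations and sign changes of rows and columns are \emph{equivalent}; they have the same norms. A \emph{profile} of $A$ is the list of moduli of the entries of $Au$ for a sign vector $u$.

\section{Main results}
For an $m\times n$ matrix $A$ put
\[
 F_A(p,q)=\frac{\norm{A}_{p\to q'}}{n^{1/2-1/p}m^{1/2-1/q}\sqrt{\max(m,n)}},\qquad L(A)=\norm{A}_{\infty\to1}.
\]
For fixed $p,q$, let $k(m,n)$ be the minimum of $F_A(p,q)$ over $m\times n$ sign matrices, so that $C(p,q)=\sup_{m,n}k(m,n)$. The five matrices are
\[
E_1=\begin{pmatrix}+&+&+&+&+\\+&+&-&+&-\\+&-&-&-&+\\+&+&-&-&+\\+&-&+&+&+\end{pmatrix},\qquad
E_2=\begin{pmatrix}+&+&+&+&+\\+&+&+&-&-\\+&+&-&+&-\\+&+&-&-&+\\+&-&+&+&+\end{pmatrix},
\]
\[
D_1=\begin{pmatrix}+&+&+&+\\+&+&-&-\\+&-&+&-\\+&-&-&+\\+&+&+&+\end{pmatrix},\quad
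D_2=\begin{pmatrix}+&+&+&+\\+&+&+&-\\+&-&-&+\\+&+&-&+\\+&-&+&+\end{pmatrix},\quad
B=\begin{pmatrix}+&+&+\\+&+&-\\+&-&+\\+&-&-\\+&+&+\end{pmatrix}.
\]

\begin{theorem}[{\cite[Theorem 2.1]{NPRS}}]\label{thm:main}
Let $p,q\in[2,\infty]$. With every term evaluated at $(p,q)$,
\begin{equation}\label{eq:main}
 \boxed{C=\max\Big\{\min_{i=1,2}F_{E_i},\ \min_{i=1,2}F_{D_i},\ \min_{i=1,2}F_{D_i\T},\ F_B,\ F_{B\T}\Big\}.}
\end{equation}
The five terms equal $k(5,5)$, $k(5,4)$, $k(4,5)$, $k(5,3)$ and $k(3,5)$, respectively. In every other size, $k(m,n)<C(p,q)$.
\end{theorem}

From now on
\[
 t=1-\frac{2}{\min(p,q)}\in[0,1].
\]
For $0<t<1$, call $\eps\in(0,1)$ \emph{admissible} if $G(t,\eps)\ge0$, where
\begin{equation}\label{eq:G}
 G(t,\eps)=\log\eps+\frac1t\log\frac{1+t(1-\eps)}{1-t(1-\eps)}
 =\log\eps+2\sum_{j\ge0}\frac{t^{2j}(1-\eps)^{2j+1}}{2j+1}.
\end{equation}
For $t\in\{0,1\}$, call every $\eps\in[0,1]$ admissible. The value $\eps=1/4$ is always admissible, because $\log4<3/2$.

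\begin{theorem}[Real interpolation]\label{thm:interp}
Suppose that $F_A(2,2)\le\alpha$ and $F_A(\infty,\infty)\le\delta$, where $0<\delta\le\alpha$. For every admissible $\eps$,
\begin{equation}\label{eq:interp}
 \boxed{F_A(p,q)\le\alpha^{1-t}\big(\eps\alpha+(1-\eps)\delta\big)^t.}
\end{equation}
\end{theorem}

\subsection*{Two endpoint values}
The squared spectral norms of $E_1,D_1,B$ are $8,8,7$. That of $E_2$ is at least $8$, since two of its rows have inner product $3$. So \eqref{eq:main} gives $C(2,2)=\sqrt{8/5}$. Likewise $L(E_1)\le11$, $L(D_1)=10$ and $L(B)=9$ give $C(\infty,\infty)=3\sqrt3/5$. These values, and the rest of the boundary of $[2,\infty]^2$, are worked out in \cite{NPRS}.

\section{Normalized norms and real interpolation}\label{sec:interp}
Let $M_s(u)$ be the $s$-th power mean of the moduli of the entries of $u$. Then
\begin{equation}\label{eq:means}
 F_A(p,q)=\sup\Big\{\frac{v\T Au}{\sqrt{mn\max(m,n)}}:\ M_p(u)\le1,\ M_q(v)\le1\Big\}.
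\end{equation}
Hence $F_A$ is nonincreasing in both exponents, and $F_{A\T}(p,q)=F_A(q,p)$.

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
By monotonicity we may take $p=q=2/(1-t)$. The cases $t=0,1$ are immediate, so let $0<t<1$. Rescale $A$ so that $\alpha=1$, and let $T(u,v)$ be the bilinear form in \eqref{eq:means}. Put
\[
 \gamma=t(1-\eps),\qquad c=\frac{1+\gamma}{1-\gamma},\qquad x_0=\frac{1+\gamma}2.
\]
Admissibility means that $\eps^t\ge1/c$. For $x\in\mathbb R$, let $\bar x$ be the point of $[-1,1]$ nearest to $x/x_0$, and apply this truncation to vectors entrywise. Bilinearity gives
\[
 T(u,v)=\gamma T(\bar u,\bar v)+\frac{T(u-\gamma\bar u,\,v-\gamma\bar v)-\gamma\,T(u-\bar u,\,v-\bar v)}{1-\gamma}.
\]
The first term is at most $\gamma\delta$. To the other two we apply $|T(y,z)|\le\frac12(M_2(y)^2+M_2(z)^2)$. This yields
\begin{equation}\label{eq:psi}
 T(u,v)\le\gamma\delta+\frac{M_1(\psi(u))+M_1(\psi(v))}2,\qquad
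 \psi(x)=\frac{(x-\gamma\bar x)^2+\gamma(x-\bar x)^2}{1-\gamma}.
\end{equation}

We claim that $\psi(x)\le t\eps+(1-t)|x|^p$. Both sides are even. On $[0,x_0]$, weighted AM--GM gives
\[
 \psi(x)=x^2/c\le\eps^tx^2\le t\eps+(1-t)x^p.
\]
On $[x_0,\infty)$ we have $\psi(x)=1-\gamma+2(x-1)+c(x-1)^2$. There the difference $D(x)=t\eps+(1-t)x^p-\psi(x)$ satisfies $D(1)=D'(1)=0$, and $D''$ is increasing. Therefore
\[
 \frac{D(x)}{(x-1)^2}=\int_0^1(1-s)\,D''\big(1+s(x-1)\big)\,ds
\]
is increasing. It is nonnegative at $x_0<1$ by the first case, and the claim follows.

Put $\beta=\eps+(1-\eps)\delta$, and scale nonzero vectors $u,v$ so that $M_p(u)^p=M_p(v)^p=\beta$. By \eqref{eq:psi} and the claim,
\[
 T(u,v)\le\gamma\delta+t\eps+(1-t)\beta=\beta=\beta^tM_p(u)M_p(v).\qedhere
\]
\end{proof}

We need only one lower bound to compare different sizes. The matrix $B$ has the profile $(3,3,1,1,1)$. Using it in the orientation of the smaller exponent gives
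\begin{equation}\label{eq:rho}
 \max\{F_B(p,q),F_{B\T}(p,q)\}\ge\rho(t):=\frac1{\sqrt3}\Big(\frac{2\cdot3^{r}+3}5\Big)^{1/r},\qquad r=\frac2{1+t}.
\end{equation}
By monotonicity of power means, $\rho(t)\ge\rho(1)=\sqrt{27/25}=1.0392\ldots$.

\begin{lemma}[Exclusion criterion]\label{lem:criterion}
Suppose that $F_A(2,2)^2\le a$ and $F_A(\infty,\infty)\le\delta$, where
\[
 (a,\delta)\in\big\{(\tfrac43,\,1),\ (\tfrac{16}{13},\,1.022),\ (\tfrac{20}{17},\,1.038)\big\}
 \qquad\text{or}\qquad a=\tfrac87,\quad\delta<\rho(1).
\]
Then $F_A(p,q)<\rho(t)$ for all $p,q\in[2,\infty]$.
\end{lemma}
This is a comparison between \eqref{eq:interp} and \eqref{eq:rho} in the single variable $t$. It is carried out in Section~\ref{sec:scalar}.

\section{Sign matrices with five rows}\label{sec:five}
\subsection{Three and four columns}
\begin{proposition}\label{prop:rect}
We have $k(5,3)=F_B(p,q)$ and $k(5,4)=\min_iF_{D_i}(p,q)$.
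\end{proposition}
\begin{proof}
Put $r=q'\in[1,2]$, and call a row up to sign a \emph{type}. In length three there are four types. In length four there are two families of four types, distinguished by the product of the entries. Each family is an orthogonal basis, and rows from different families have inner product $\pm2$.

Suppose first that $A$ has three columns, or has four columns and uses only one family. Then $\norm{A}_{p\to r}^r$ is a supremum of linear functions of the four multiplicities, so it is convex in them. It is also symmetric, because signed permutations of the columns induce every permutation of the four types. Indeed, in length four a column sign change reduces us to the rows with exactly one minus sign, which column permutations permute arbitrarily. In length three the same holds for the three rows with one minus sign, and sign changes are transitive on all four types. Now $(2,1,1,1)$ is a convex combination of the permutations of any nonnegative integer vector of length four and sum five. So the norm of $A$ is at least that of $B$ or $D_1$, respectively.

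Suppose next that both families occur. If $M_p(u)\le1$, the first four entries of $D_1u$ have sum of squares at most $16$, and the fifth repeats the first. Hence
\[
 \norm{D_1u}_r^r\le4\cdot2^r+4^r.
\]
If one family contributes a single row of $A$, testing on that row gives the profile $(4,2,2,2,2)$. If the split is $3+2$ and a type is repeated, testing on that type gives a profile that dominates $(4,4,2,2,0)$. Since $4^r\ge2\cdot2^r$, in both cases $F_A\ge F_{D_1}$.

There remain five distinct types split as $3+2$. Change column signs so that the type missing from the larger group is $(1,1,1,1)$. That group is then invariant under column permutations, which carry any two types of the other family to any other two. So these matrices form a single equivalence class, and $D_2$ belongs to it.
\end{proof}

\subsection{Five columns}
\begin{proposition}\label{prop:square}
We have $k(5,5)=\min_iF_{E_i}(p,q)$.
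\end{proposition}
\begin{proof}
The matrix $E_1$ is symmetric, and $E_2$ becomes symmetric when its last row is moved to second place. We may therefore assume that $q\le p$. Normalize every row to have product one. Inner products of such vectors are $5$, $1$ or $-3$; call two rows \emph{adjacent} in the last case. Call $A$ \emph{large} if some profile $z$, suitably ordered, satisfies
\[
 \langle z,v\rangle\ge12,\qquad v=(1,1,1,\tfrac12,\tfrac12).
\]

If a row is repeated or is adjacent to two others, testing on it shows that $A$ is large. Otherwise, since five is odd, some row is adjacent to none. Make it $(1,1,1,1,1)$ by column sign changes. Each other row now has two minus signs and defines an edge on the five columns. These four edges are distinct, and adjacent rows correspond to disjoint edges. A graph with four edges, each disjoint from at most one other, is a star, a triangle with a pendant edge, or a four-cycle. For the star, testing on the vector with a single minus sign at the center gives $(3,3,3,3,3)$, so $A$ is large. The other two graphs have one and two adjacent pairs. They give the classes of $E_2$ and $E_1$, whose adjacent pairs of rows are $\{1,5\}$ and $\{1,5\},\{3,4\}$, respectively.

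It remains to compare a large matrix with $E_1$. The Gram matrix of $E_1$ has eigenvalues $8,8,0$ and $(9\pm\sqrt{17})/2$, so $F_{E_1}(2,2)<1.27$. Also $L(E_1)\le11$. Otherwise some sign vector $u$, which we may take of product one, has a profile with
\[
 \sum(z_i-3)^2\le40-6\cdot13+45=7.
\]
Four normalized rows then have inner product $-3$ with $u$, so each differs from $-u$ in one place. No two of them can be adjacent, whereas any four rows of $E_1$ contain an adjacent pair. Thus $F_{E_1}(\infty,\infty)<1$, and Theorem~\ref{thm:interp} with $\eps=1/4$ gives
\[
 F_{E_1}(p,q)\le1.27^{1-t}\,1.07^t.
\]
On the other hand $M_q(v)\le(7/10)^{1/q}$, so every large matrix satisfies
\[
 F_A(p,q)\ge\frac{12}{5\sqrt5}\Big(\frac{10}7\Big)^{(1-t)/2}>1.28^{1-t}\,1.07^t.\qedhere
\]
\end{proof}

\section{Stacking and Hadamard orders}\label{sec:reduction}
The following statement is proved in this section and the next.

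\begin{proposition}\label{prop:exclude}
If $N\ne5$ and $n\le N\le2n$, then $k(N,n)<\rho(t)$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
Section~\ref{sec:five} and transposition identify the five terms in \eqref{eq:main}. Their maximum $K$ is symmetric in $p,q$, and $K\ge\rho(t)$ by \eqref{eq:rho}. We must show that $k(m,n)<K$ in all other sizes. By transposition it suffices to treat $m\ge n$, and we use induction on $m$. Proposition~\ref{prop:exclude} covers $m\le2n$.

For $m\ge n$ we have $F_A(p,q)=n^{-1/2}\sup_{M_p(u)\le1}M_{q'}(Au)$. So if $m>2n$, placing one optimal matrix on top of another gives
\[
 k(m,n)^{q'}\le\frac nm\,k(n,n)^{q'}+\frac{m-n}m\,k(m-n,n)^{q'}.
\]
Both minima on the right are at most $K$. As $n\ne m-n$, one of these two row counts differs from five, and the corresponding minimum is less than $K$.
\end{proof}

We now begin the proof of Proposition~\ref{prop:exclude}. Let $h$ be the least order of a Hadamard matrix with $h\ge N$. Every $N\times n$ submatrix $A$ of such a matrix has
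\begin{equation}\label{eq:had}
 F_A(p,q)^2\le F_A(2,2)^2\le h/N.
\end{equation}
So we are done if $h/N<27/25$. For $N\le2$ we have $h=N$, and for $3\le N\le104$ we have $h=4\lceil N/4\rceil$. If $X$ is Hadamard, so is its \emph{double} $\left(\begin{smallmatrix}X&X\\X&-X\end{smallmatrix}\right)$. This supplies the orders $2^j\cdot4k$ with $j\ge0$ and $13\le k\le26$, whence $h/N<14/13<27/25$ for $N>52$. The values left are
\begin{equation}\label{eq:list}
 N=3,7,11;\qquad N=6,10,14,18,22;\qquad N=9,13,17,21,25,29,33,37.
\end{equation}
For these, by \eqref{eq:had} and Lemma~\ref{lem:criterion}, we only need to control $L(A)$.

\section{Elimination of the remaining orders}\label{sec:integer}
\subsection{Two identities and a congruence}
Let $A$ be an $N\times n$ submatrix of a Hadamard matrix $H$ of order $h\equiv0\pmod4$. Choose sign vectors $u,v$ with $v\T Au=L=L(A)$, and extend them by zeros to length $h$. Note that $L\equiv Nn\pmod2$. For real $s$,
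\begin{equation}\label{eq:square}
 \norm{Hu-sv}_2^2=hn-2sL+s^2N,\qquad \norm{H\T v-su}_2^2=hN-2sL+s^2n.
\end{equation}
Lower bounds for the left sides thus give upper bounds for $L$.

Products of vectors are taken entrywise. Let $\eta$ be the product of the omitted columns of $H$, and $\xi$ the product of the omitted rows. Two rows of $H$ differ in an even number $h/2$ of places, so $\eta$ is also the product of the retained columns, up to a global sign. The inner product of two sign vectors is their length minus twice their Hamming distance. It follows that, modulo four,
\begin{equation}\label{eq:mod4}
 Hu\equiv\pm\eta\quad(n\text{ odd}),\qquad Hu\equiv\mathbf1\pm\eta\quad(n\text{ even}),
\end{equation}
with the same sign in all entries. The analogous statement holds for $H\T v$ and $\xi$, according to the parity of $N$. We also note that if $\zeta$ is a sign vector of length $h$ and $y\equiv\pm\zeta\pmod4$, then $\norm y_2^2\ge h$, and
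\begin{equation}\label{eq:near}
 \norm y_2^2=h\ \Longrightarrow\ y=\pm\zeta,\qquad
 \norm y_2^2=h+8\ \Longrightarrow\ y=\pm\zeta\pm4e_j\ \text{ for some }j.
\end{equation}

Finally, if $N$ is odd, \emph{deletion} of a column lowers $L$ by at least one. Indeed, the column has nonzero inner product with an optimal $v$ for the smaller matrix, and can be restored with the favorable sign.

\subsection{Four general estimates}
\begin{lemma}\label{lem:families}
Let $h\equiv0\pmod 4$ be a Hadamard order and $1\le N,n\le h$. In each case below, some $N\times n$ submatrix of a Hadamard matrix of order $h$ satisfies the stated bound.
\begin{enumerate}
\item[(i)] If $N$ is odd, then $L^2\le n(hN-h+n)$.
\item[(ii)] If $N=h-2$, then $L^2\le n\big(hN-2\lfloor n/2\rfloor-4\lfloor(h-n)/2\rfloor\big)\le N(N+1)n$.
\item[(iii)] If $N=h-3$ and $3\le n\le N$, then $L\le3n-2+h(h-4)/12$.
\item[(iv)] If $N=h-3$, $h\in\{16,24\}$, and $n\in[h/2-1,N]$ is odd, then $L\le2N+1+h(n-3)/8$.
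\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $s=L/n$ the second identity in \eqref{eq:square} reads $\norm{H\T v-su}_2^2=hN-L^2/n$. The $h-n$ entries in omitted positions are odd, so each contributes at least one.

(ii) Omit any two rows. Their product $\xi$ has equally many entries of each sign, so we can pair columns with opposite values of $\xi$. Choose $n$ columns, splitting at most one pair, and again take $s=L/n$. By \eqref{eq:mod4}, the two entries of $H\T v$ in a pair are $0$ and $2$ modulo four. An omitted pair therefore contributes at least $4$ to the squared norm. In a retained pair the two numbers $u_j(H\T v)_j$ differ by at least $2$, so the pair contributes at least $2$.

(iii) Omit any three rows $a,b,c$. Let $J$ be the set of retained columns, and put $\kappa=\sum_{j\in J}b_jc_j$ and $y=H\T v-6u$. By \eqref{eq:mod4}, $y\equiv\pm\zeta\pmod4$, where $\zeta$ is $abc$ with its signs reversed on $J$. Orthogonality of the rows gives
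\[
 \langle\zeta,a\rangle=-2\kappa,\qquad \langle y,a\rangle=-6\langle u,a\rangle\equiv0\pmod3.
\]
By \eqref{eq:near}, $\norm y_2^2=h$ forces $3\mid\kappa$, while $\norm y_2^2=h+8$ forces $3\nmid\kappa$. Since $3\le n\le h-3$, we can choose $J$ so that $\kappa$ is either of the two numbers in $\{0,1,2,3\}$ with the parity of $n$. We can thus rule out whichever of the two equalities we wish. Now
\[
 \norm y_2^2-h=h(h-4)+12(3n-L)\equiv h(h-4)\pmod{24},
\]
and $h(h-4)$ is $0$ or $8$ modulo $24$. A suitable $J$ therefore gives $\norm y_2^2-h\ge24$, which is the assertion.

(iv) Let $H$ be the double of a Hadamard matrix $X$, and pair row $i$ with row $i+h/2$. Omit one pair and one more row. Retain all but two columns of the left half, and take the remaining columns from the right half. Let $x$ be the image under $X$ of the left half of $u$. By \eqref{eq:mod4} for $X$, exactly $h/4$ entries of $x$ are $2$ modulo four.

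The vector $y=Hu-4v$ has odd entries, and $y_i+y_{i+h/2}\equiv2x_i\pmod8$ except in the one split pair. So at least $h/4-1$ pairs have sum $4$ modulo eight, and each of them contains an entry of modulus at least three. Hence $\norm y_2^2\ge3h-8$, and \eqref{eq:square} gives the bound.
\end{proof}

\subsection{Seven individual sizes}
\begin{lemma}\label{lem:seven}
There are sign matrices with $\norm A_{2\to2}^2\le4\lceil N/4\rceil$ and the following bounds:
\[
\begin{array}{c|ccccccc}
 N\times n&6\times5&9\times9&9\times5&13\times8&9\times8&17\times16&17\times17\\\hline
 L\le&12&27&19&35&24&68&71
\end{array}
\]
\end{lemma}
\begin{proof}
\emph{Size $6\times5$.} In the double of a Hadamard matrix of order four, retain three pairs of rows, the left half of the columns, and one more column. Then $\norm{Au}_1=2\sum_{i=1}^3\max(z_i,1)$, where the $z_i$ are three entries of $(4,0,0,0)$ or of $(2,2,2,2)$. This is at most $12$.

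\smallskip
\emph{Size $9\times9$.} Index the rows of $Q$ by the nonvertical lines in $\mathbb F_3^2$ and the columns by the points, and put $-1$ exactly at the incidences. Distinct rows have inner product $-3$ if the lines are parallel and $1$ otherwise. So the eigenvalues of $QQ\T$ are $0$, $9$ and $12$. All rows have the same product. Replacing a sign vector $u$ by $-u$ if necessary, we may thus assume that all entries of $w=Qu$ are $1$ modulo four. We have
\[
 \sum(|w_i|-3)^2\le189-6\norm w_1.
\]
If the odd number $\norm w_1$ exceeds $27$, this forces $\norm w_1=29$ and $w_i\in\{-3,1,5\}$. The value $5$ then occurs once more than the value $1$, so $\sum w_i\equiv2\pmod3$. This is impossible, since every column of $Q$ has sum $3$.

\smallskip
\emph{Size $9\times5$.} Retain the columns of $Q$ given by one vertical line and two points of another. A nonvertical line meets these two lines in an arbitrary pair of points, so $Au=(x_i+y_j)_{i,j=1}^3$. Up to order, $x$ is $\pm(1,1,1)$ or $\pm(3,-1,-1)$, and $y$ is $(2,-2,0)$ or $\pm(2,0,0)$. The absolute sum is at most $19$ for the first form of $y$ and at most $17$ for the second.

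\smallskip
\emph{Size $13\times8$.} Take thirteen rows of the left half of a double of order $16$. Here $\eta$ is constant, so the entries of $Hu$ are even and congruent modulo four. For $s=2$ or $s=4$, all thirteen retained entries of $Hu-sv$ are $2$ modulo four. By \eqref{eq:square}, $2sL\le76+13s^2$, whence $L\le35$.

\smallskip
The last three sizes use a standard fact about Hadamard matrices of order $h\in\{12,20\}$, which holds for rows as well as for columns.
\begin{itemize}
\item[$(*)$] The product of three distinct columns is orthogonal to each of them. Its inner products with the other columns are $\pm4$, apart from exactly one value $\pm12$ when $h=20$.
\end{itemize}
To see this, sum the congruence $(a+b+c+d)^2\equiv2-2abcd\pmod{16}$ over the entries of four distinct columns. It gives $\langle abc,d\rangle\equiv h\equiv4\pmod8$. As $d$ varies, the squares of these $h-3$ numbers add up to $h^2$, and $(*)$ follows.

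\smallskip
\emph{Sizes $9\times8$ and $17\times16$.} By $(*)$, we can omit four columns whose product $\eta$ has sum $\pm4$. The signs of $\eta$ split the rows into classes of sizes $8$ and $h-8$. Omit three rows of the second class. If $Hu$ is $2$ modulo four on the first class, then $4\mid L$ and $\norm{Hu-4v}_2^2\ge32$. By \eqref{eq:square}, $L\le24$ for $h=12$ and $L\le68$ for $h=20$. Otherwise $Hu$ is $0$ modulo four on the first class and $2$ on the second. For $h=12$ we get $\norm{Hu-2v}_2^2\ge44$ and $L\le22$. For $h=20$ we get $\norm{Hu-4v}_2^2\ge48$ and $L\le68$.

\smallskip
\emph{Size $17\times17$.} Let $h=20$ and omit any three columns. We first choose the omitted rows so that $\eta\T H\xi=4$. By $(*)$, after sign changes we may assume that one column, say the first, equals $\mathbf1$ and has inner product $12$ with $\eta$. The rows then add up to $20e_1$, and $\eta$ is negative on exactly four rows $a,b,c,d$. Thus
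\[
 H\T\eta=20e_1-2(a+b+c+d).
\]
At the sixteen places where this vector is $\pm4$, we have $abcd=-1$. So by $(*)$, $\langle abc,d\rangle=-12$, and $\langle abc,w\rangle=\pm4$ for the sixteen other rows $w$. These sixteen numbers add up to $\langle abc,20e_1\rangle+12=32$, so twelve of them equal $4$. The same holds for $abd$. Hence some row $w$ has $\langle abc,w\rangle=\langle abd,w\rangle=4$. Omitting $a,b,w$ gives $\eta\T H\xi=20-2(4+4)=4$.

Put $y=Hu-4v$ and $y'=H\T v-4u$. Both have squared norm $612-8L\ge20$. If $L>71$, then $L=73$ by parity, and \eqref{eq:near} gives $y=\pm\eta\pm4e_i$ and $y'=\pm\xi\pm4e_j$. Computing $y\T Hy'$ from the definitions, and then from these expressions and $(*)$, we find
\[
 -92=36L-2720=y\T Hy'=\pm4\pm16+4(\lambda+\mu),\qquad\lambda,\mu\in\{0,\pm4,\pm12\}.
\]
This requires $-(\lambda+\mu)\in\{18,20,26,28\}$, which is impossible.
\end{proof}

\subsection{Completion of the proof}
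For $N$ in \eqref{eq:list} and $N/2\le n\le N$, the table collects the resulting bounds. We use $L\equiv Nn\pmod2$ to round down where needed, and lists run in increasing order of $n$. The labels (i)--(iv) refer to Lemma~\ref{lem:families}, S to Lemma~\ref{lem:seven}, and D to deletion. Size $7\times6$ is obtained by transposing size $6\times7$ in (ii).
\begin{center}\small
\begin{tabular}{cclll}\toprule
$a$&$\delta$&$N$&upper bound for $L$&from\\\midrule
$4/3$&$1$&3&$4,5$&(i)\\
&&6&$10,12,12,14$&(ii), S\\
&&9&$19,22,23,24,27$&S, D\\\midrule
$16/13$&$1.022$&10&$2n+12$&(ii)\\
&&13&$2n+21$ for odd $n$; $35,42,46$ for even $n$&(iv), S, D\\\midrule
$20/17$&$1.038$&17&$3n+24$ for $n\le14$; then $67,68,71$&(iii), S, D\\\midrule
$8/7$&$<\sqrt{27/25}$&7&$14,15,16,19$&(i), (ii)\\
&&11&$\sqrt{130n}$ for $n\le10$; then $37$&(i)\\
&&14, 18, 22&$\sqrt{N(N+1)n}$&(ii)\\
&&21&$3n+36$&(iv), D\\
&&25&$3n+54$&(iii)\\
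&&29&$115$ for $n=15$; then $3n+72$&(i), (iii)\\
&&33&$\sqrt{1176n}$ for $n\le24$; then $3n+94$&(i), (iii)\\
&&37&$\sqrt{1477n}$&(i)\\\bottomrule
\end{tabular}
\end{center}
In each block $h/N\le a$ and $L\le\delta N\sqrt n$. Since $\sqrt n$ is concave, a bound that is affine in $n$ needs checking only at the ends of its range. As $F_A(\infty,\infty)=L/(N\sqrt n)$, Lemma~\ref{lem:criterion} applies in every case. This proves Proposition~\ref{prop:exclude}, and with it Theorem~\ref{thm:main}.

\section{The scalar comparison}\label{sec:scalar}
We prove Lemma~\ref{lem:criterion}. Put $g=\log\rho$, $r=2/(1+t)$ and $w=2\cdot3^r/(2\cdot3^r+3)$. Then
\[
 g'(t)=\frac12\log\frac{2\cdot3^r+3}5-\frac{rw}2\log3,\qquad g''(t)=\frac{r^3}4\,w(1-w)\log^23.
\]
The last expression increases with $r\in[1,2]$, since its logarithmic derivative is $3/r+(1-2w)\log3>0$. Hence $g''\ge(\log^23)/18>1/15$, and
\begin{equation}\label{eq:taylor}
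 g(t_0-x)\ge g(t_0)-g'(t_0)x+x^2/30.
\end{equation}
We use this at $t_0=1$ and $t_0=1/2$, where
\[
 g'(1)=-0.07231\ldots,\qquad g(\tfrac12)=0.085320\ldots,\qquad g'(\tfrac12)=-0.120777\ldots.
\]

\subsection{The cases \texorpdfstring{$a<4/3$}{a<4/3}}
The choice $\eps=(1-t)/(2-t)$ is admissible, because $(2-t)^t\le e^{t(1-t)}\le(1-t)^{t-1}$ for $0<t<1$. Put $x=1-t$. Theorem~\ref{thm:interp} followed by AM--GM, and \eqref{eq:taylor}, give respectively
\[
 F_A\le\delta+\frac{2x}{1+x}(\alpha-\delta),\qquad \rho(t)\ge\rho(1)+0.075x+0.034x^2.
\]
Therefore
\[
 (1+x)\big(\rho(t)-F_A\big)\ge\rho(1)-\delta-(2\alpha-\delta-1.114)x+0.109x^2.
\]
For $a=8/7$, take $\alpha=1.07$ and increase $\delta$ to $1.03$ if it is smaller. All coefficients are then positive. For $a=16/13$ and $a=20/17$, take $\alpha=1.11$ and $\alpha=1.085$. The right side is then at least
\[
 0.017-0.084x+0.109x^2\qquad\text{or}\qquad0.001-0.018x+0.109x^2,
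\]
and both discriminants are negative.

\subsection{The case \texorpdfstring{$a=4/3$}{a=4/3}}
Put $x=\frac12-t$, $x_+=\max(x,0)$ and $\eps=0.172+0.14x_+$. To check admissibility, consider $f(t)=G(t,0.242-0.14t)$ on $(0,\frac12]$. Here
\begin{align*}
 f(\tfrac12)&=\log0.172+2\log\tfrac{707}{293}=0.0014\ldots>0,\\
 f'(\tfrac12)&=-\frac{0.14}{0.172}-4\log\tfrac{707}{293}+\frac{4\cdot0.898}{1-0.414^2}=-0.0023\ldots<0.
\end{align*}
Each term of the series in \eqref{eq:G} is now a polynomial in $t$ with nonnegative coefficients. Keeping only the term $j=1$, we obtain
\[
 f''\ge\tfrac43(1-\eps)^3-(0.14/\eps)^2>0,
\]
since $\eps^2(1-\eps)^3$ increases on $[0.172,0.242]$ and exceeds $0.016$ there. So $f>0$ on $(0,\frac12]$. For $t>\frac12$, admissibility follows because $G$ increases with $t$.

Take $\alpha=2/\sqrt3$ and $\delta=1$. Then $\log\alpha<0.14385$, and concavity of the logarithm gives $\log(1+(\alpha-1)\eps)<0.02627+0.0211x_+$. By Theorem~\ref{thm:interp},
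\[
 \log F_A\le0.08506+0.11758x+0.0211x_+(\tfrac12-x).
\]
Subtracting this from \eqref{eq:taylor} at $t_0=\frac12$ yields
\[
 g(t)-\log F_A\ge
 \begin{cases}
 0.00026-0.00736x+0.0544x^2,&x\ge0,\\
 0.00026+0.0032x+0.0333x^2,&x\le0.
 \end{cases}
\]
Both discriminants are negative, which completes the proof of Lemma~\ref{lem:criterion}.\qed

\end{document}
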